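\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Analysis of the $\sinc$ Method for Arbitrary L\'evy Operators}
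\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\sinc$-collocation method of Antil, Dondl and Striet solves the Dirichlet problem for every symmetric L\'evy operator on a Lipschitz domain. The energy error is $\mathcal O(\sqrt{h|\log h|})$ with a constant that does not depend on the operator, and this rate is sharp, including the logarithm. We deduce convergence rates for solutions and eigenvalues of the logarithmic Laplacian, which answers a question of Dondl and Striet. After adding a diagonal absorbing term, the method converges in $L^1$ with any order below one for degenerate convection--diffusion equations with variable coefficients and arbitrary, possibly nonsymmetric, L\'evy jumps. No ellipticity, barrier function or regularity of the solution is assumed.
\end{abstract}

\maketitle

\section{Introduction}
Our goal is to approximate the solution $u$ of the exterior value problem
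\begin{equation}\label{eq:bvp}
 Lu=f\text{ in }\Omega,\qquad u\equiv0\text{ in }\Rd\setminus\Omega,
\end{equation}
where $\Omega$ is bounded and $L$ is a \emph{L\'evy operator}. This means that $\widehat{Lu}=m\hat u$ with
\begin{equation}\label{eq:symbol}
 m(\omega)=\lambda+\ii\beta\cdot\omega+\omega\cdot Q\omega
 +\int_\Rd\big(1-\e^{\ii\omega\cdot y}+\ii\,\omega\cdot y\,1_{|y|\le1}\big)\,\nu(\mathrm dy),
\end{equation}
where $\lambda\ge0$, $\beta\in\Rd$, $Q$ is symmetric positive semidefinite, and $\nu$ is a measure on $\Rd\setminus\{0\}$ that integrates $\min(1,|y|^2)$. Besides the fractional Laplacian and its tempered and anisotropic variants, this class contains nonlocal diffusion with any kernel and horizon, sums of local and nonlocal operators, and degenerate differential operators.

Antil, Dondl and Striet \cite{ADS21} proposed to seek a combination $u_h$ of $\sinc$-functions on the grid $x_k=hk$, $k\in\Z^d$, with
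\begin{equation}\label{eq:colloc}
 Lu_h(x_k)=f(x_k)\ \text{ if }x_k\in\Omega,\qquad u_h(x_k)=0\ \text{ if }x_k\notin\Omega .
\end{equation}
The system matrix is assembled from $m$ alone and is applied by the fast Fourier transformation. For $L=(-\Delta)^s$, they proved an energy error of order $|\log h|\,h^{1/2}$ in \cite{ADS23}, assuming that $\Omega$ and its outer parallel sets are Lipschitz and satisfy an exterior ball condition. Dondl and Striet \cite{DS25} then ran the algorithm with a different symbol, that of the logarithmic Laplacian. They stated the error analysis, and even the convergence of the computed eigenvalues, as open.

The obstacle is that the usual route to a convergence rate goes through the regularity theory of the particular operator. This is the case in \cite{ADS23}, for finite elements for the fractional Laplacian \cite{AB17,BN23,BLN24}, and for the one-dimensional logarithmic Laplacian \cite{HJSS}. Optimal boundary regularity has recently been obtained for all symmetric L\'evy operators with $m\asymp|\omega|^{2s}$ \cite{GR26}. For general $m$, solutions can be discontinuous, even inside $\Omega$. Asymptotic compatibility \cite{TD14} gives convergence for parametrized families of kernels, but no rate by itself. For degenerate equations, rates are known for general jump measures on the whole space \cite{CJ14,Dar16}. On bounded domains, the estimates we know of assume a piecewise smooth solution \cite{HSS02} or a boundary barrier \cite{DK07,PRR20,XY26}; the latter works cover nonlinear equations as well. A barrier excludes, for instance, inflow boundaries without diffusion, at which the boundary value is not attained.

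We give an analysis that needs none of these assumptions. Briefly, for every symmetric L\'evy operator, normalized by a scalar factor, the solution of \eqref{eq:colloc} satisfies
\begin{equation}\label{eq:intro}
 \norm{u-u_h}_m\le C(\Omega)\,\norm{f}_{C^{1/2}(\overline\Omega)}\sqrt{h\log(1/h)},
\end{equation}
where $\norm{\cdot}_m$ is the energy norm. This is Theorem~\ref{thm:main}. The constant is the same for all operators, and $\Omega$ only has to satisfy an exterior cone condition. Theorem~\ref{thm:sharp} shows that the logarithm in \eqref{eq:intro} cannot be reduced. Theorem~\ref{thm:eig} treats eigenvalues and indefinite problems, and settles the question of \cite{DS25}.

For nonsymmetric operators the unmodified method can fail. In Theorem~\ref{thm:nonsym} we add a diagonal matrix and obtain the $L^1$ error $\mathcal O(h^{1-\eps}|\log h|)$ for the parabolic Dirichlet problem of
\begin{equation}\label{eq:LL}
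 \LL u=-\Div(A\nabla u)+b\cdot\nabla u+Lu .
\end{equation}
Here $L$ is any L\'evy operator, $A$ and $b$ are smooth, and $A$ may degenerate anywhere. Nothing is assumed about the behavior of $\LL$ at $\partial\Omega$. Throughout, the matrix entries and the integration in time are taken to be exact.

The proofs rest on the fact that, for any given path, the starting points from which it just grazes $\partial\Omega$ form a set of small measure. This is a relative of the surface area bounds for parallel sets used for the Wiener sausage in \cite{RSS09}. It makes the solution depend on the domain in a Lipschitz way. We then mollify the solutions on a slightly smaller and a slightly larger domain with a band-limited kernel. The first is almost a discrete function, and the second almost solves the discrete equation. The Galerkin interpretation and the idea of enlarging the domain come from \cite{ADS23}. The absorbing term is a graded version of volume penalization, see e.g.\ \cite{ABF99}.

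Section~\ref{sec:prelim} fixes the setting and quotes two results from probability. Section~\ref{sec:method} formulates the methods. Section~\ref{sec:bounds} bounds the individual error terms, and Section~\ref{sec:main} states and proves the main theorems.

\section{Notation and Preliminary Results}\label{sec:prelim}
We use the unitary Fourier transformation and write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(\Rd)$. Data and solutions are real, and $\tau_yv=v(\cdot-y)$. The signed distance
\[
 \sigma(x)=\dist(x,\Omega)-\dist(x,\Omega^c)
\]
is $1$-Lipschitz. We set $\Omega_r=\{\sigma<r\}$ for $r\in\R$ and fix $R\geq1$ with $\{\sigma\le1\}\subset B_R$. The following is assumed throughout. It holds for all bounded Lipschitz domains.

\begin{assumption}\label{ass:cone}
The set $\Omega$ is bounded and open. There is $\theta\in(0,1]$ such that every $z\in\partial\Omega$ admits a unit vector $e$ with $B_{\theta t}(z+te)\cap\Omega=\emptyset$ for $0<t\le\theta$.
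\end{assumption}

Unless stated otherwise, constants $C$ depend only on $d$, $R$ and $\theta$.

\subsection{Weak formulation of the symmetric problem}
We measure the size of $L$ by
\[
 \kappa(L)=\lambda+|\beta|+\tr Q+\int\min(1,|y|^2)\,\nu(\mathrm dy).
\]
If $\kappa(L)\le1$, then
\begin{equation}\label{eq:growth}
 \operatorname{Re}m\ge0,\qquad |m(\omega)|\le C(1+|\omega|^2),\qquad \norm{Lv}_\infty\le C\norm v_{C^2(\Rd)} .
\end{equation}
We call $L$ \emph{symmetric} if $\beta=0$ and $\nu$ is even. For symmetric $L\ne0$ we normalize $\kappa(L)=1$, which only multiplies \eqref{eq:bvp} and \eqref{eq:colloc} by a constant. We then define
\[
 a(v,w)=\int_\Rd m\,\hat v\,\overline{\hat w}\dd\omega,\qquad \norm v_m^2=\norm v^2+a(v,v).
\]
For a bounded open set $U$, let $\V(U)$ be the closure of $C_c^\infty(U)$ in this norm. The weak solution on $U$ is the function $u_U\in\V(U)$ with
\begin{equation}\label{eq:weak}
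 a(u_U,v)=(f,v)\qquad\text{for all }v\in\V(U).
\end{equation}
It exists by Lemma~\ref{lem:poincare} below. We write $u=u_\Omega=Gf$ and regard $G$ as a self-adjoint operator on $L^2(\Rd)$. Right-hand sides will be measured in the space $\B$ with norm
\[
 \norm f_\B=\norm f+\norm f_\infty+\sup_{y\ne0}|y|^{-1/2}\norm{\tau_yf-f}.
\]

\subsection{Summary of results from the literature}
Let $X$ be the L\'evy process with $\E\,\e^{\ii\omega\cdot X_t}=\e^{-t(m(\omega)-\lambda)}$, and let $\zeta_U^x=\inf\{t\ge0:x+X_t\notin U\}$.

\begin{theorem}[{\cite[Example 1.4.1, Theorems 4.4.2 and 4.4.3]{FOT}}]\label{thm:fot}
Let $L$ be symmetric, $\lambda>0$, and $f$ a bounded Borel function. Then, for almost every $x$,
\begin{equation}\label{eq:rep}
 u_U(x)=\E\int_0^{\zeta^x_U}\e^{-\lambda t}f(x+X_t)\dd t .
\end{equation}
\end{theorem}
The formula extends to $\lambda=0$. Indeed, for $f\geq0$ we can let $\lambda\downarrow0$, using Lemma~\ref{lem:poincare} on the left and monotone convergence on the right.

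For the operator \eqref{eq:LL}, we assume $\lambda=0$, $\kappa(L)\le1$ and $A=\frac12\Sigma\Sigma^T$. The matrix field $\Sigma$ and the vector field $b$ are smooth and bounded on $\Rd$ together with all their derivatives. With a Brownian motion $W$ independent of $X$, the process
\[
 Y^x_t=x+\int_0^t(\Div A-b)(Y^x_s)\dd s+\int_0^t\Sigma(Y^x_s)\dd W_s+X_t
\]
has generator $-\LL$. Let $\zeta^x$ be its exit time from $\Omega$. As is customary for degenerate equations \cite{Fre85}, the solution of
\begin{equation}\label{eq:parab}
 \partial_tu+\LL u=0\text{ in }\Omega,\qquad u\equiv0\text{ in }\Omega^c,\qquad u(0)=f
\end{equation}
is defined by
\begin{equation}\label{eq:fk}
 u(t,x)=\E\big[f(Y_t^x)\,1_{t<\zeta^x}\big].
\end{equation}
By It\^o's formula, this is the classical solution whenever there is one.

Conditionally on $X$, the difference $Y-X$ solves an It\^o equation without jumps whose coefficients are time-dependent translates of $\Div A-b$ and $\Sigma$. The standard estimates for stochastic flows therefore apply, uniformly in $X$.

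\begin{theorem}[{\cite[Section 4.6]{Kun90}}]\label{thm:flow}
Almost surely, the maps $x\mapsto Y_t^x$ are smooth diffeomorphisms. For every $k$ and $T$, all moments of
\[
 M_k(x_0)=\sup_{t\le T}\ \sup_{|x-x_0|\le R+1}\Big(1+|(\nabla Y_t^x)^{-1}|+\sum_{j=1}^k|\nabla^jY_t^x|\Big)
\]
are bounded independently of $x_0$ and $L$.
\end{theorem}

\section{Formulation of the $\sinc$-Galerkin method}\label{sec:method}
\subsection{Discrete function spaces}
Let $0<h\le1$, $\sinc t=\sin(\pi t)/(\pi t)$, $\varphi_k(x)=\prod_i\sinc(x_i/h-k_i)$ and $D_h=[-\pi/h,\pi/h]^d$. The space $\V_h(\Rd)$ consists of the functions in $L^2(\Rd)$ whose Fourier transform vanishes outside $D_h$. By the sampling theorem, its elements satisfy
\begin{equation}\label{eq:sampling}
 v=\sum_kv(x_k)\varphi_k,\qquad (v,w)=h^d\sum_kv(x_k)w(x_k).
\end{equation}
We set $\V_h(\Omega)=\operatorname{span}\{\varphi_k:x_k\in\Omega\}$ and, for continuous $g$,
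\[
 \Pi_hg=\sum_{x_k\in\Omega}g(x_k)\varphi_k .
\]
Then $\norm{\Pi_hg}\le C\norm g_\infty$, and on $\V_h(\Rd)$ the map $\Pi_h$ is the orthogonal projection onto $\V_h(\Omega)$. The operator $L$ maps $\V_h(\Rd)$ into itself. The matrix of \eqref{eq:colloc} represents $L^h=\Pi_hL$ on $\V_h(\Omega)$, and its entries are
\begin{equation}\label{eq:entries}
 L\varphi_k(x_j)=\Big(\frac h{2\pi}\Big)^d\int_{D_h}m(\omega)\,\e^{\ii\omega\cdot(x_j-x_k)}\dd\omega .
\end{equation}

For symmetric $L$ and $f\in L^2(\Rd)$, we define $G_hf\in\V_h(\Omega)$ by
\[
 a(G_hf,v_h)=(f,v_h)\qquad\text{for all }v_h\in\V_h(\Omega).
\]
The operator $G_h$ is self-adjoint on $L^2(\Rd)$. By \eqref{eq:sampling}, the solution of \eqref{eq:colloc} is $u_h=G_h\Pi_hf$.

\subsection{Poincar\'e inequality and inverse estimate}
From \eqref{eq:growth} we have the inverse estimate
\begin{equation}\label{eq:inverse}
 \norm v_m\le Ch^{-1}\norm v\qquad\text{for }v\in\V_h(\Rd).
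\end{equation}
The next lemma makes the Fourier argument of \cite[Lemma 3.1]{ADS23} uniform in the symbol.

\begin{lemma}\label{lem:poincare}
Let $L$ be symmetric with $\kappa(L)=1$, and let $U\subset B_{R'}$ be open. Then
\[
 \norm v^2\le C(d,R')\,a(v,v)\qquad\text{for all }v\in\V(U)\text{ and all }v\in\V_h(U).
\]
\end{lemma}
\begin{proof}
For $v\in\V(U)$ we have $\norm{\partial^\alpha\hat v}\le R'^{|\alpha|}\norm v$. For $v\in\V_h(U)$, the function $\hat v$ is the restriction to $D_h$ of a trigonometric polynomial with period cell $D_h$, which satisfies the same bound in $L^2(D_h)$. We tile $\Rd$ by unit cubes $K$ and apply the Sobolev embedding on each of them. In both cases,
\begin{equation}\label{eq:amalgam}
 \sum_K\sup_K|\hat v|^2\le C_1\norm v^2,\qquad C_1=C_1(d,R').
\end{equation}
Since $\kappa(L)=1$, the symbol $m$ is an average, with respect to a probability measure, of symbols $m_0$ of the form
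\[
 1,\qquad (e\cdot\omega)^2\ \text{ with }|e|=1,\qquad \frac{1-\cos(y\cdot\omega)}{\min(1,|y|^2)}.
\]
For $0<\eps<1$, each of them satisfies $|K\cap\{m_0<\eps\}|\le C(d)\sqrt\eps$. For the last one, note that $\{m_0<\eps\}$ is covered by parallel slabs of width $C\sqrt\eps\min(1,|y|)/|y|$, of which at most $C(1+|y|)$ meet $K$. By \eqref{eq:amalgam}, there is $\eps=\eps(d,R')$ with $\int_{m_0<\eps}|\hat v|^2\le\frac12\norm v^2$. Hence $\int m_0|\hat v|^2\ge\frac\eps2\norm v^2$, and we average this inequality.
\end{proof}

In particular, $G$ and $G_h$ are uniformly bounded from $\norm\cdot$ to $\norm\cdot_m$.

\subsection{The method with an absorbing layer}\label{sub:layer}
On $\V_h(\Omega)$, let $\partial_i^h=\Pi_h\partial_i$, which is skew-adjoint. For a function $g$, let $g^hv=\Pi_h(gv)$, which is diagonal. We discretize \eqref{eq:LL} in the usual skew-symmetric form,
\[
 \LL_h=-\sum_{i,j}\partial_i^hA_{ij}^h\partial_j^h+\frac12\sum_i\big(b_i^h\partial_i^h+\partial_i^hb_i^h\big)-\frac12(\Div b)^h+L^h .
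\]
All factors are diagonal or Toeplitz, so $\LL_h$ is applied in $\mathcal O(h^{-d}|\log h|)$ operations. By \eqref{eq:growth} and \eqref{eq:sampling},
\begin{equation}\label{eq:stab}
 (\LL_hv,v)\ge-\tfrac12\norm{\Div b}_\infty\norm v^2,\qquad\norm{\LL_hv}\le C(A,b)\,h^{-2}\norm v .
\end{equation}

This operator alone is not sufficient. For $\LL=\partial_1$, the flow of $\LL_h$ conserves the $L^2$-norm, whereas the exact solution vanishes after a finite time. We therefore fix $\eps\in(0,1)$ and a standard mollifier $\rho_\delta\geq0$ supported in $B_\delta$, and set
\begin{equation}\label{eq:V}
 \delta=h^{1-\eps},\qquad V=h^{-9}\exp\big(\delta^{-1}\rho_\delta*\min(\sigma,0)\big).
\end{equation}
The potential $V$ does not depend on $\LL$. The discrete solution $u_h(t)\in\V_h(\Omega)$ of \eqref{eq:parab} is defined by
\begin{equation}\label{eq:scheme}
 \partial_tu_h+\LL_hu_h+V^hu_h=0,\qquad u_h(0)=\Pi_h(\e^{-V}f).
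\end{equation}

\section{Error bounds}\label{sec:bounds}
\subsection{Domain enlargement}
We begin with the geometric estimate. It is essential that it does not depend on the number of maps involved.

\begin{lemma}\label{lem:geom}
Let $\mathcal F$ be a family of $C^2$ maps $\Rd\to\Rd$ that contains the identity. Suppose that $|\nabla\phi|$, $|(\nabla\phi)^{-1}|$ and $|\nabla^2\phi|$ are at most $M\geq1$ on $B_{R+1}$ for all $\phi\in\mathcal F$, and let $\Lambda=\sup_{\phi\in\mathcal F}\sigma\circ\phi$. Then
\[
 \big|\{x:|\Lambda(x)|\le r\}\big|\le CM^{2d+3}\,r\qquad\text{for }0<r\le1 .
\]
\end{lemma}
\begin{proof}
The set $Z=\{|\Lambda|\le r\}$ is Borel, and it lies in $B_R$ because $\Lambda\ge\sigma$. Let $\mathcal N\subset\overline{B_M}$ be a $\theta/(4M)$-net of this ball with at most $CM^{2d}$ points. Put $t_0=8r/\theta$ and $t_1=\theta/(2M^3)$.

Given $x\in Z$, choose $\phi\in\mathcal F$ and $z\in\partial\Omega$ with $|\phi(x)-z|\le2r$. Let $e$ be the direction from Assumption~\ref{ass:cone} at $z$, and choose $n\in\mathcal N$ within $\theta/(4M)$ of $(\nabla\phi(x))^{-1}e$. For $0<t\le t_1$, Taylor's formula gives
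\[
 |\phi(x+tn)-(z+te)|\le2r+\tfrac14\theta t+\tfrac12M^3t^2\le2r+\tfrac12\theta t .
\]
Since $\sigma(z+te)\ge\theta t$, we obtain $\Lambda(x+tn)\ge\frac12\theta t-2r>r$ for $t_0\le t\le t_1$. With $I=\lfloor t_1/t_0\rfloor$, it follows that $Z$ is the union of the sets
\[
 Z_n=\{x\in Z:x+it_0n\notin Z\text{ for }1\le i\le I\},\qquad n\in\mathcal N.
\]
The translates $Z_n+it_0n$, $0\le i\le I$, are disjoint and lie in $B_{R+1}$. Hence $|Z_n|\le|B_{R+1}|\,t_0/t_1\le CM^3r$, and we sum over $n$.
\end{proof}

From here to the end of Section~\ref{sub:compact}, $L$ is symmetric with $\kappa(L)=1$. For $0<r\le1$, let $u^\pm$ be the solutions of \eqref{eq:weak} on $\Omega_{\pm r}$.

\begin{proposition}\label{prop:domain}
Let $f\in L^\infty(\Rd)$, and let $U$ be open with $\Omega_{-r}\subset U\subset\Omega_r$. Then
\begin{equation}\label{eq:domain}
 \norm{u_U-u^-}_{L^1}\le Cr\norm f_\infty,\qquad\norm{u_U-u^-}_m\le Cr^{1/2}\norm f_\infty .
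\end{equation}
If also $f\in L^2(\Rd)$, then for all $y\in\Rd$,
\begin{equation}\label{eq:besov}
 \norm{\tau_yu-u}_m\le C|y|^{1/2}\norm f_\infty+C\norm{\tau_yf-f}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Lambda_t(x)=\sup_{s\le t}\sigma(x+X_s)$. If $\zeta^x_{\Omega_{-r}}<t<\zeta_U^x$, then $|\Lambda_t(x)|\le r$ and $\sup_{s\le t}|X_s|\le2R$. We integrate \eqref{eq:rep} in $x$ and apply Lemma~\ref{lem:geom}, with $M=1$, to the translations by $X_s$, $s\le t$. This yields
\[
 \norm{u_U-u^-}_{L^1}\le Cr\norm f_\infty\,\E\int_0^\infty\e^{-\lambda t}\,1_{\{\sup_{s\le t}|X_s|\le2R\}}\dd t .
\]
Let $w$ be the solution on $B_{2R+2}$ with right-hand side $1$. By \eqref{eq:rep}, the last expectation is at most $w(x)$ for almost every $x\in B_1$. Since $\norm w\le C$ by Lemma~\ref{lem:poincare}, the first bound follows.

Next, $a(u_U-u^-,u^-)=0$, so that
\[
 a(u_U-u^-,u_U-u^-)=(f,u_U-u^-)\le Cr\norm f_\infty^2 .
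\]
Together with Lemma~\ref{lem:poincare}, this is the second bound.

For $|y|>1$, \eqref{eq:besov} follows from $\norm u_m\le C\norm f_\infty$. For $0<|y|\le1$ take $r=|y|$. Both $\Omega$ and $\Omega+y$ lie between $\Omega_{-r}$ and $\Omega_r$, so $\norm{u_{\Omega+y}-u}_m\le Cr^{1/2}\norm f_\infty$. Finally, $\tau_yu-u_{\Omega+y}$ is the solution on $\Omega+y$ with right-hand side $\tau_yf-f$.
\end{proof}

\begin{remark}
Estimate \eqref{eq:besov} is a gain of half a derivative, as proved by different means for second-order operators in \cite{Sav98} and for fractional ones in \cite{BN23,BLN24}. The proposition also shows that the definition of the energy space is immaterial. If $\norm v_m<\infty$ and $v=0$ almost everywhere outside $\Omega$, then $v\in\V(\Omega_r)$ by mollification, so $a(u,v)=\lim_{r\to0}a(u^+,v)=(f,v)$. Thus $u$ is also the solution in the sense of \cite{ADS23}.
\end{remark}

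\subsection{Approximation in the discrete space}
Let $h\le h_0(d)$. In Appendix~\ref{app} we construct a number $r\leq1$ with $h\le r\le Ch\log(1/h)$ and an even function $\eta\in\V_h(\Rd)$ such that
\begin{equation}\label{eq:eta}
 \eta\ge0,\qquad\int\eta=1,\qquad |\eta(x)|+|\nabla\eta(x)|\le h^4(1+|x|)^{-d-2}\ \text{ for }|x|\ge r/2 .
\end{equation}
We use this value of $r$ from now on. Note that $\int\eta(y)|y|\dd y\le Cr$. Convolution with $\eta$ maps $L^2(\Rd)$ into $\V_h(\Rd)$, is symmetric with respect to $a$, and does not increase $\norm\cdot_m$.

\begin{lemma}\label{lem:transfer}
Let $\norm f_\B\le1$ and $w^\pm=\eta*u^\pm$. Then
\begin{enumerate}
\item[(i)] $\norm{w^--\Pi_hw^-}_m\le Ch$,
\item[(ii)] $|a(w^+,v_h)-(\eta*f,v_h)|\le Ch\norm{v_h}$ for all $v_h\in\V_h(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A point $x_k\notin\Omega$ has distance at least $r$ from $\Omega_{-r}$. As $\norm{u^-}_{L^1}\le C$, \eqref{eq:eta} gives $|w^-(x_k)|\le Ch^4(1+|x_k|)^{-d-2}$. Hence $\norm{w^--\Pi_hw^-}\le Ch^4$ by \eqref{eq:sampling}, and we apply \eqref{eq:inverse}.

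(ii) The function $g=Lw^+-\eta*f$ belongs to $\V_h(\Rd)$, and
\[
 g(x)=a(u^+,\tau_x\eta)-(f,\tau_x\eta).
\]
Choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$, $\chi=1$ on $B_{r/2}$ and $|\nabla\chi|\le C/r$. For $x\in\Omega$, the function $\tau_x(\chi\eta)$ lies in $C_c^\infty(\Omega_r)$, so it contributes nothing to $g(x)$. Therefore $|g(x)|\le C\norm{(1-\chi)\eta}_{H^1}\le Ch^3$ on $\Omega$. The claim follows from \eqref{eq:sampling}.
\end{proof}

\begin{proposition}\label{prop:galerkin}
For all $f\in\B$,
\[
 \norm{Gf-G_hf}_m\le Cr^{1/2}\norm f_\B,\qquad|(f,Gf-G_hf)|\le Cr\norm f_\B^2 .
\]
\end{proposition}
\begin{proof}
Let $\norm f_\B\le1$, $u=Gf$ and $z_h=G_hf$. By Proposition~\ref{prop:domain} and Minkowski's inequality,
\begin{equation}\label{eq:small}
 \norm{f-\eta*f}+\norm{u-\eta*u}_m+\norm{u^\pm-u}_m+\norm{w^\pm-u}_m\le Cr^{1/2}.
\end{equation}
For $e_h=z_h-\Pi_hw^-\in\V_h(\Omega)$, we split
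\begin{align*}
 a(e_h,e_h)={}&(f-\eta*f,e_h)+\big[(\eta*f,e_h)-a(w^+,e_h)\big]\\
 &+a(w^+-w^-,e_h)+a(w^--\Pi_hw^-,e_h).
\end{align*}
By \eqref{eq:small} and Lemma~\ref{lem:transfer}, each term is at most $Cr^{1/2}\norm{e_h}_m$. Lemma~\ref{lem:poincare} gives $\norm{e_h}_m\le Cr^{1/2}$. As $\norm{\Pi_hw^--u}_m\le Cr^{1/2}$, the first estimate follows.

For the second one, the evenness of $\eta$ and \eqref{eq:besov} yield
\[
 (f-\eta*f,u)=\frac12\int\eta(y)\,(f-\tau_yf,u-\tau_yu)\dd y=\mathcal O(r).
\]
The same bound holds with $z_h$ or $u^-$ in place of $u$, since these are within $Cr^{1/2}$ of $u$. Moreover, $a(u^+-u^-,u^-)=0$, so
\[
 a(w^+-w^-,z_h)=a(u^+-u^-,\eta*z_h-u^-)=\mathcal O(r).
\]
Writing $\approx$ for equality up to $\mathcal O(r)$, we conclude with Lemma~\ref{lem:transfer} and \eqref{eq:domain} that
\begin{align*}
 (f,z_h)&\approx(\eta*f,z_h)\approx a(w^+,z_h)\approx a(w^-,z_h)\approx a(\Pi_hw^-,z_h)\\
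 &=(f,\Pi_hw^-)\approx(f,w^-)=(\eta*f,u^-)\approx(f,u^-)\approx(f,u).\qedhere
\end{align*}
\end{proof}

\subsection{Operators with discrete spectrum}\label{sub:compact}
Eigenvalues will be considered under the condition that
\begin{equation}\label{eq:infinite}
 \nu(\mathrm dy)\ge J(y)\dd y\quad\text{for an even function }J\ge0\text{ with }\int J=\infty .
\end{equation}

\begin{lemma}\label{lem:compact}
Assume \eqref{eq:infinite}.
\begin{enumerate}
\item[(i)] The operator $G$ is compact, and $G_h\to G$ in the operator norm of $L^2(\Rd)$.
\item[(ii)] If $\mu\in\R$, $f\in\B$ and $u=G(f+\mu u)$, then $\norm u_\B\le C(\Omega,L,\mu)\,(\norm f_\B+\norm u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $K>0$ there is an even $J_K\in L^1\cap L^2$ with $0\le J_K\le J$ and $\int J_K=K$. Then
\[
 m(\omega)=m_K(\omega)+K-\int\e^{\ii\omega\cdot y}J_K(y)\dd y,
\]
where $m_K\geq0$ is again a symmetric L\'evy symbol. By the Riemann--Lebesgue lemma, $m(\omega)\to\infty$ as $|\omega|\to\infty$.

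(i) Let $h_n\to0$, and let $v_n\in\V_{h_n}(\Omega)$ be bounded in $\norm\cdot_m$. The $\hat v_n$ have uniformly small $L^2$-norm outside large balls. On every fixed ball they are, for large $n$, uniformly bounded and uniformly Lipschitz. Thus $(v_n)$ is precompact in $L^2$. The same argument shows that $G$ is compact.

By Proposition~\ref{prop:galerkin} and density, $G_h\to G$ strongly. If $f_n\rightharpoonup f$ in $L^2$, then $G_{h_n}f_n\rightharpoonup Gf$ by self-adjointness, and the convergence is strong by precompactness. As also $Gf_n\to Gf$, we obtain convergence in operator norm.

(ii) Take $K=|\mu|+1$. Then $u$ solves the Dirichlet problem for the symbol $m_K+K-\mu$, whose constant term is at least $1$, with right-hand side $f+J_K*u$. By \eqref{eq:rep}, $\norm u_\infty\le\norm f_\infty+\norm{J_K}\norm u$. Now \eqref{eq:besov} gives
\[
 \norm{\tau_yu-u}_m\le C|y|^{1/2}(\norm f_\B+\norm u)+C\norm{\tau_yu-u}.
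\]
On the other hand, for every large $K'$,
\[
 \norm{\tau_yu-u}\le K'|y|\,\norm u+\big(\inf_{|\omega|\ge K'}m\big)^{-1/2}\norm{\tau_yu-u}_m .
\]
Choosing $K'$ large enough, we absorb the last term and obtain the claim for $|y|\le1$. The case $|y|>1$ is trivial.
\end{proof}

\subsection{Penalization}
We turn to \eqref{eq:parab}. In this section $0\le t\le T$, $h$ is small, and constants may also depend on $\eps$, $T$, $\Sigma$, $b$ and $\rho$, but not on $L$. We assume that $f$ is defined on $\Rd$, with $|f|\le1$ and Lipschitz constant at most $1$. From \eqref{eq:V},
\begin{equation}\label{eq:Vprop}
 |\partial^\alpha V|\le C_\alpha\delta^{-|\alpha|}V,\qquad \e^{-1}\le h^9\,\e^{-\min(\sigma,0)/\delta}\,V\le\e .
\end{equation}
With $f_\delta=\rho_\delta*f$, we define
\[
 \A_t^x=V(Y_t^x)+\int_0^tV(Y_s^x)\dd s,\qquad v(t,x)=\E\big[f_\delta(Y_t^x)\,\e^{-\A_t^x}\big].
\]

\begin{lemma}\label{lem:penal}
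The function $v$ solves $\partial_tv+\LL v+Vv=0$ on $\Rd$ with $v(0)=\e^{-V}f_\delta$. Moreover,
\begin{enumerate}
\item[(i)] $|\partial^\alpha v|\le C_\alpha\delta^{-|\alpha|}$ on $\Rd$, and $|\partial^\alpha v|\le C_\alpha h^3\delta^{-|\alpha|}$ outside $\Omega_{-3\delta}$,
\item[(ii)] $\norm{u(t)-v(t)}_{L^1(\Omega)}\le C\delta\log(1/h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta'$ be the exit time of $Y^x$ from $\Omega_{-3\delta}$. We first show that
\begin{equation}\label{eq:kill}
 \E\big[\e^{-\A^x_t}\,1_{\zeta'\le t}\big]\le Ch^6 .
\end{equation}
Take a smooth $g\geq0$ with $g(0)=0$ and $g=1$ outside $B_1$. Dynkin's formula for $g((\cdot-y)/\delta)$ and \eqref{eq:growth} show that $Y^y$ leaves $B_\delta(y)$ by time $h^8$ with probability at most $Ch^8\delta^{-2}\le Ch^6$. By the strong Markov property, outside an event of probability $Ch^6$ the path stays in $\{\sigma\ge-4\delta\}$ during $[\zeta',\zeta'+h^8]$. On this set, $V\ge\e^{-5}h^{-9}$. If $t$ belongs to that time interval, we use the first term of $\A_t^x$, and if $t$ is larger, the second. In both cases $\A^x_t\ge\e^{-5}/h$, which proves \eqref{eq:kill}.

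(i) Let $M=M_{|\alpha|}(x)$ be as in Theorem~\ref{thm:flow}. By \eqref{eq:Vprop} and the chain rule, $|\partial_x^\gamma\A_t^x|\le C(M/\delta)^{|\gamma|}\A_t^x$ for $\gamma\le\alpha$. Hence
\[
 \big|\partial^\alpha_x\big(f_\delta(Y_t^x)\e^{-\A_t^x}\big)\big|\le C(M/\delta)^{|\alpha|}(1+\A_t^x)^{|\alpha|}\e^{-\A_t^x}\le C(M/\delta)^{|\alpha|}\e^{-\A_t^x/2}.
\]
We may thus differentiate under the expectation, and the Cauchy--Schwarz inequality gives
\[
 |\partial^\alpha v(t,x)|\le C\delta^{-|\alpha|}\big(\E\,\e^{-\A_t^x}\big)^{1/2}.
\]
Outside $\Omega_{-3\delta}$ we have $\zeta'=0$, so \eqref{eq:kill} yields the factor $h^3$. Since $v(t)$ is the Feynman--Kac semigroup of $\LL+V$ applied to $\e^{-V}f_\delta$ and has bounded derivatives, the equation follows from It\^o's formula.

(ii) We have $|u-v|\le\delta+\E|1_{t<\zeta^x}-\e^{-\A_t^x}|$. The event $\zeta^x\le t$ contributes at most $Ch^6$ by \eqref{eq:kill}. On its complement, $\Lambda_t(x)=\sup_{s\le t}\sigma(Y_s^x)\le0$. Put $r'=10\,\delta\log(1/h)$. If $\Lambda_t(x)<-r'$, then $V\le\e h$ along the path, and $1-\e^{-\A_t^x}\le\e(1+t)h$. The remaining $x$ satisfy $|\Lambda_t(x)|\le r'$. By Lemma~\ref{lem:geom}, applied to the maps $x\mapsto Y_s^x$, $s\le t$, they form a set of measure at most $CM_2(0)^{2d+3}r'$. Taking expectations completes the proof.
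\end{proof}

\begin{lemma}\label{lem:cons}
We have $\norm{\LL_h\Pi_hv-\Pi_h\LL v}+\norm{\Pi_hv-v}_{L^2(\Omega)}\le Ch$.
\end{lemma}
\begin{proof}
Let $\chi=\rho_{\delta/2}*1_{\Omega_{-2\delta}}$, $v_1=\chi v$ and $v_2=(1-\chi)v$. By Lemma~\ref{lem:penal}(i), $\norm{v_2}_\infty\le Ch^3$ and $\norm{v_2}_{C^2}\le Ch$. In view of \eqref{eq:growth} and \eqref{eq:stab}, every term involving $v_2$ is $\mathcal O(h)$.

Call $g$ regular if $g\in C_c^\infty(\Omega)$ and $|\partial^\alpha g|\le C_\alpha\delta^{-|\alpha|}$ for all $\alpha$. The function $v_1$ is regular. For regular $g$ we have $|\hat g(\omega)|\le C_n(\delta|\omega|)^{-n}$ for all $n$, and the Poisson summation formula gives
\[
 \widehat{\Pi_hg}=1_{D_h}\sum_{k\in\Z^d}\hat g(\cdot+2\pi k/h).
\]
Let $P$ be the identity, $\partial_i$ or $L$. Since $|\omega|\le|\omega+2\pi k/h|$ on $D_h$, for all large $n$ we get
\[
 \norm{P(\Pi_hg-g)}_\infty\le C\int_{D_h^c}(1+|\omega|^2)|\hat g|\dd\omega\le C_nh^{-d-2}(h/\delta)^n .
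\]
As $h/\delta=h^\eps$, this is smaller than any power of $h$. Thus $\partial_i^h\Pi_hg-\Pi_h\partial_ig$ and $L^h\Pi_hg-\Pi_hLg$ are smaller than any power of $h$, while the diagonal factors of $\LL_h$ commute with $\Pi_h$ exactly. All factors have norm $\mathcal O(h^{-2})$. Multiplication by the coefficients and application of $\delta\partial_i$ preserve regularity. Applying these facts to one factor at a time bounds the terms involving $v_1$ by $Ch$.
\end{proof}

\section{Main theorems}\label{sec:main}
We now combine the bounds. The first result concerns the unmodified method.

\begin{theorem}\label{thm:main}
Let $\Omega$ satisfy Assumption~\ref{ass:cone}, let $L$ be any symmetric L\'evy operator with $\kappa(L)=1$, and let $f\in C^{1/2}(\overline\Omega)$. Then \eqref{eq:colloc} is uniquely solvable, and for $h\le h_0(d)$,
\[
 \norm{u-u_h}_m\le C\,\norm f_{C^{1/2}(\overline\Omega)}\sqrt{h\log(1/h)},
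\]
where $C$ depends only on $d$, $R$ and $\theta$.
\end{theorem}
\begin{proof}
Solvability follows from Lemma~\ref{lem:poincare}. Let $\norm f_{C^{1/2}}=1$. Extend $f$ to a function in $C^{1/2}(\Rd)$ with support in $B_R$ and norm at most $C$. Then $\norm f_\B\le C$ and $\norm{f-\eta*f}_\infty\le Cr^{1/2}$. Since $\eta*f\in\V_h(\Rd)$, we have for $v_h\in\V_h(\Omega)$
\[
 (\Pi_hf-f,v_h)=(\Pi_h(f-\eta*f),v_h)+(\eta*f-f,v_h)\le Cr^{1/2}\norm{v_h}.
\]
Therefore
\begin{equation}\label{eq:sampled}
 \norm{G_h(\Pi_hf-f)}_m\le Cr^{1/2}.
\end{equation}
As $u_h=G_h\Pi_hf$ and $r\le Ch\log(1/h)$, Proposition~\ref{prop:galerkin} finishes the proof.
\end{proof}

\begin{remark}
For $(-\Delta)^s$, the number $\kappa$ is bounded above and below uniformly in $s\in(0,1]$. The theorem then improves \cite{ADS23} in the power of the logarithm, in the assumptions on $\Omega$, and in the uniformity in $s$.

It also gives asymptotic compatibility for arbitrary kernels. Let normalized symmetric symbols $m_n$ converge pointwise to a symmetric L\'evy symbol $m\ne0$. For fixed $h$, the matrices \eqref{eq:entries} converge, and hence so do the discrete solutions. Because the error bound is uniform in $n$, the discrete solutions for $(m_n,h_n)$ converge in $L^2$ to the exact solution for $m$ along \emph{every} sequence $h_n\to0$.
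\end{remark}

We do not claim that the logarithm is needed for the fractional Laplacian. For the whole class it is needed, and no other choice of the discrete right-hand side can remove it.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $0<s\le1$, $m(\omega)=1+|\omega_1+2\omega_2|^{2s}$ and $f=1$. Write $x'=(x_1,x_3,\dots,x_d)$, and let $\Omega=\{x:x'\in(0,1)^{d-1},\ 0<x_2-2x_1<1\}$. There is $c>0$ such that, for all small $h$,
\[
 \inf_{v_h\in\V_h(\Omega)}\norm{u-v_h}_m\ge c\sqrt{h\log(1/h)} .
\]
\end{theorem}
\begin{proof}
Constants may depend on $s$. We use the coordinates $(x',t)$ with $t=x_2-2x_1$, which preserve the grid and Lebesgue measure. The frequency dual to $t$ is $\omega_2$, and the one dual to $x_1$ is $\omega_1+2\omega_2$. Thus $L$ acts only on $x'$, and $u=U(x')1_{(0,1)}(t)$, where $U\neq0$ solves the corresponding problem on $(0,1)^{d-1}$. Put $\ell=\log(1/h)$. It suffices to consider $v_h$ with $\norm{u-v_h}_m^2\le h\ell$.

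\textbf{Step 1: $v_h$ is small on $c\ell$ layers of the grid.}
Let $\mathbf v_k\in\ell^2(\Z^{d-1})$ contain the grid values of $v_h$ on the layer $t=kh$, so that $\mathbf v_k=0$ for $k\le0$. Define the vector-valued polynomials
\[
 F(z)=h^{d/2}\sum_{k\ge1}\mathbf v_kz^k,\qquad F_1(z)=(1-z)F(z).
\]
The difference $w=v_h-\tau_{he_2}v_h$ satisfies $\norm w_m^2\le Ch\ell$ by \eqref{eq:besov}. Parseval's identity in $x'$ gives, for $\Gamma\subset[-\pi,\pi]$,
\[
 \frac1{2\pi}\int_\Gamma|F_1(\e^{-\ii\vartheta})|^2\dd\vartheta=\int_{h\omega_2\in\Gamma}|\hat w|^2\dd\omega\le Ch\ell .
\]
Now take $\Gamma=\{3\pi/4\le|\vartheta|\le\pi\}$. If $\omega\in D_h$ and $h\omega_2\in\Gamma$, then $|\omega_1+2\omega_2|\ge\pi/(2h)$, so $m(\omega)\ge h^{-2s}$. For this arc, the bound therefore improves to $Ch^{1+2s}\ell$.

For $|z|=1/2$, the Poisson kernel lies between $1/3$ and $3$, so the arc has harmonic measure between $1/12$ and $3/4$. As in the two-constants theorem, we use that $\log|F_1|$ is subharmonic and apply Jensen's inequality on the arc and on its complement separately. This yields
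\[
 |F(z)|^2\le4|F_1(z)|^2\le Ch^{1+s/6}\ell\qquad\text{for }|z|=1/2 .
\]
By Cauchy's estimate, $h^d|\mathbf v_k|^2\le C4^kh^{1+s/6}\ell$. With $n=\lfloor s\ell/(12\log4)\rfloor$, we arrive at
\begin{equation}\label{eq:layers}
 h^d\sum_{k=1}^n|\mathbf v_k|^2\le Ch^{1+s/12}\ell\le Ch .
\end{equation}

\textbf{Step 2: comparison with $u$.}
Let $g\ge0$ be an even Schwartz function on $\R$ with integral one and spectrum in $[-1,1]$. Convolve $u$ with $h^{-1}g(\cdot/h)$ in each of the coordinates $(x',t)$. The result $u^*=U^*(x')H(t)$ belongs to $\V_h(\Rd)$, because $|\omega_1|\le3/h$ on its spectrum. By \eqref{eq:besov}, $\norm{u-u^*}^2\le Ch$. For small $h$,
\[
 h^{d-1}\sum_jU^*(hj)^2=\norm{U^*}_{L^2}^2\ge\tfrac12\norm U_{L^2}^2,\qquad H(kh)\ge\tfrac14\ \text{ for }0\le kh\le\tfrac12 .
\]
We evaluate $\norm{u^*-v_h}$ by \eqref{eq:sampling}, keep only the layers $1\le k\le n$, and use \eqref{eq:layers}. This gives $\norm{u-v_h}\ge c\sqrt{nh}-C\sqrt h$. Since $n$ is proportional to $\ell$, the theorem follows.
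\end{proof}

Next we consider eigenvalues and indefinite problems. The logarithmic Laplacian has the symbol $\log|\omega|^2$, and its matrix is \eqref{eq:entries} with this symbol, as in \cite{DS25}. In that case, $\norm v_m^2$ stands for $\int\log(\e+|\omega|^2)|\hat v|^2\dd\omega$.

\begin{theorem}\label{thm:eig}
Let $\Omega$ satisfy Assumption~\ref{ass:cone}. Let $L$ be a symmetric L\'evy operator satisfying \eqref{eq:infinite}, or the logarithmic Laplacian. Let $\mu_j$ and $\mu_{j,h}$ be the Dirichlet eigenvalues of $L$ and the eigenvalues of its matrix, in increasing order and with multiplicity.
\begin{enumerate}
\item[(i)] For every $j$ and all small $h$, we have $|\mu_j-\mu_{j,h}|\le C_j\,h\log(1/h)$.
\item[(ii)] If $\mu\in\R$ is not an eigenvalue, then \eqref{eq:colloc} with $L-\mu$ in place of $L$ is uniquely solvable for small $h$, and $\norm{u-u_h}_m\le C\norm f_{C^{1/2}(\overline\Omega)}\sqrt{h\log(1/h)}$.
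\end{enumerate}
The constants depend on $\Omega$, $L$, and $j$ or $\mu$, respectively.
\end{theorem}
\begin{proof}
Assume \eqref{eq:infinite} first.

(i) We use the argument of Osborn \cite{Osb75}. By Lemma~\ref{lem:compact}(i), $\mu_{j,h}\to\mu_j$ for all $j$. Let $\gamma=1/\mu_j$ and $E=\ker(G-\gamma)$. Let $P_h$ be the spectral projection of $G_h$ for the $\dim E$ eigenvalues that tend to $\gamma$. The rest of the spectrum of $G_h$ stays away from $\gamma$. For $\phi\in E$, Lemma~\ref{lem:compact}(ii) gives $\norm\phi_\B\le C\norm\phi$, so by Proposition~\ref{prop:galerkin}
\[
 \norm{\phi-P_h\phi}\le C\norm{(G_h-\gamma)\phi}=C\norm{(G_h-G)\phi}\le Cr^{1/2}\norm\phi .
\]
Hence a normalized eigenvector $\phi_h$ of $G_h$ for $\gamma_h=1/\mu_{j,h}$ equals $P_h\phi$ for some $\phi\in E$ with $\norm\phi\le2$. Since $(\phi_h,\phi)=1$,
\[
 \gamma_h-\gamma=(\phi_h,(G_h-G)\phi)=(\phi,(G_h-G)\phi)+(\phi_h-\phi,(G_h-G)\phi).
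\]
Both terms are $\mathcal O(r)$ by Proposition~\ref{prop:galerkin}.

(ii) By Lemma~\ref{lem:compact}(i), the operators $I-\mu G_h$ have uniformly bounded inverses on $L^2$ for small $h$. Normalize and extend $f$ as in Theorem~\ref{thm:main}. Then $u=G(f+\mu u)$ and $u_h=G_h(\Pi_hf+\mu u_h)$, so
\[
 (I-\mu G_h)(u-u_h)=(G-G_h)(f+\mu u)+G_h(f-\Pi_hf).
\]
By Lemma~\ref{lem:compact}(ii), Proposition~\ref{prop:galerkin} and \eqref{eq:sampled}, the right-hand side is $\mathcal O(r^{1/2})$ in $\norm\cdot_m$. This gives $\norm{u-u_h}\le Cr^{1/2}$. Inserting this bound into the term $\mu G_h(u-u_h)$ gives the same estimate in $\norm\cdot_m$.

Now consider the logarithmic Laplacian. By \cite[Theorem 1.1]{CW19}, there are constants $c_d>0$ and $c_d'$ such that, for $v\in C_c^\infty(\Rd)$,
\[
 \log(-\Delta)v(x)=c_d\int\frac{v(x)1_{|y|\le1}-v(x+y)}{|y|^d}\dd y+c_d'v(x).
\]
Choose a radial $\chi\in C_c^\infty(\Rd)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2R}$. Let $L_0$ be the L\'evy operator with $\nu=c_d\chi|y|^{-d}\dd y$ and no other terms. It satisfies \eqref{eq:infinite}, and for some $\mu_0\in\R$,
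\[
 \log(-\Delta)v=L_0v-\mu_0v-K*v,\qquad K=c_d(1-\chi)|y|^{-d}.
\]
Since $K=0$ on $B_{2R}$, the Dirichlet problems on $\Omega$ for $\log(-\Delta)$ and for $L_0-\mu_0$ coincide.

The kernel $K$ is in $L^2$, and all its derivatives of positive order are integrable. Thus $\hat K$ is integrable and decays faster than any power. In particular, the energy norm of $L_0$ is equivalent to the one stated above. In the entries \eqref{eq:entries} belonging to $K*$, the integral over all of $\Rd$ would vanish because $K(x_j-x_k)=0$. These entries are therefore $\mathcal O(h^{d+2})$, and the matrices of $\log(-\Delta)$ and $L_0-\mu_0$ differ by $\mathcal O(h^2)$ in the spectral norm. This changes the eigenvalues by $\mathcal O(h^2)$. It changes the solution in (ii) by $\mathcal O(h^2)$ in $L^2$, and by $\mathcal O(h)$ in the energy norm by \eqref{eq:inverse}. The claims now follow from those for $L_0$.
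\end{proof}

Finally, we drop symmetry and constant coefficients.

\begin{theorem}\label{thm:nonsym}
Let $\Omega$ satisfy Assumption~\ref{ass:cone}. Let $\LL$ be given by \eqref{eq:LL}, where $A=\frac12\Sigma\Sigma^T$, the coefficients $\Sigma$ and $b$ are smooth and bounded with all their derivatives, and $L$ is any L\'evy operator with $\lambda=0$ and $\kappa(L)\le1$. Let $f$ be Lipschitz on $\overline\Omega$, let $u$ be the solution \eqref{eq:fk}, and let $u_h$ solve \eqref{eq:scheme} with $\eps\in(0,1)$. Then, for $1\le p\le2$ and $h\le h_0(\eps)$,
\[
 \sup_{0\le t\le T}\norm{u(t)-u_h(t)}_{L^p(\Omega)}\le C\,\norm f_{C^{0,1}(\overline\Omega)}\big(h^{1-\eps}\log(1/h)\big)^{1/p}.
\]
The constant depends on $\Omega$, $\eps$, $T$, $\Sigma$, $b$ and the mollifier $\rho$, but not on $L$.
\end{theorem}
\begin{proof}
Normalize $f$ and extend it to $\Rd$ with the same supremum and Lipschitz constant. Let $v$ be as in Lemma~\ref{lem:penal}. Since $\Pi_h(Vv)=V^h\Pi_hv$, the difference $e_h=u_h-\Pi_hv$ satisfies
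\[
 \partial_te_h+\LL_he_h+V^he_h=\Pi_h\LL v-\LL_h\Pi_hv,\qquad\norm{e_h(0)}\le C\norm{f-f_\delta}_\infty\le C\delta .
\]
We test with $e_h$ and use $V\ge0$, \eqref{eq:stab}, Lemma~\ref{lem:cons} and Gronwall's inequality. This gives $\norm{e_h(t)}\le C\delta$. By Lemma~\ref{lem:cons} again, $\norm{u_h-v}_{L^2(\Omega)}\le C\delta$. Finally, $|u-v|\le2$, so Lemma~\ref{lem:penal}(ii) yields $\norm{u-v}_{L^p(\Omega)}\le C(\delta\log(1/h))^{1/p}$.
\end{proof}

\begin{remark}
If $\Sigma=0$ and $b=0$, the flow consists of translations and $(\LL_hv,v)\ge0$. The proof then gives a constant $C(1+t)$ for all $t\ge0$. By the Laplace transformation in $t$, the same rate holds for the stationary problem $\lambda u+Lu=f$ with $\lambda>0$ and any L\'evy operator with $\kappa(L)\leq1$. Its solution is given by \eqref{eq:rep}, and the scheme is $(\lambda+L^h+V^h)u_h=\Pi_h(\e^{-V}f)$. We do not know whether the loss of $h^{-\eps}$ can be avoided.
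\end{remark}

\appendix
\section{Construction of band-limited mollifiers}\label{app}
We construct the function $\eta$ of \eqref{eq:eta} as a Jackson-type kernel whose degree grows as $h\to0$. Let
\[
 n=\lceil(d+6)\log(1/h)\rceil,\qquad r=2\e\sqrt d\,nh,\qquad g(t)=c_n\sinc\Big(\frac t{2n}\Big)^{2n},
\]
where $c_n$ is chosen such that $\int g=1$. For $h\le h_0(d)$ we have $r\le1$ and $n\ge d+3$. The function $g$ is even and nonnegative, and its spectrum lies in $[-\pi,\pi]$. For $|t|\le1$, Bernoulli's inequality gives
\[
 \sinc\Big(\frac t{2n}\Big)^{2n}\ge\Big(1-\frac{\pi^2}{24n^2}\Big)^{2n}\ge\frac12 ,
\]
so $c_n\le1$. Consequently, both $|g(t)|$ and $|g'(t)|$ are at most $\pi\min(1,n/|t|)^{2n-1}$.

Set $\eta(x)=h^{-d}\prod_ig(x_i/h)$, which belongs to $\V_h(\Rd)$ and has integral one. If $|x|\ge r/2$, then $q=\max_i|x_i|/(nh)$ satisfies $q\ge\e$ and $q\ge|x|/\sqrt d$. Since $2n-1\ge n+d+2$, we obtain
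\[
 |\eta(x)|+|\nabla\eta(x)|\le Ch^{-d-1}q^{-(2n-1)}\le Ch^{-d-1}\e^{-n}q^{-d-2}\le Ch^5(1+|x|)^{-d-2},
\]
with $C=C(d)$. After decreasing $h_0(d)$, this is \eqref{eq:eta}.

\end{document}
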